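\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bs}{{\boldsymbol\sigma}}
\newcommand{\be}{{\boldsymbol\eta}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\cR}{\check{R}}
\newcommand{\rate}{\mathrm{rate}}

\begin{document}

\title[Multispecies TAZRP with site and species parameters]
{Multispecies totally asymmetric zero range process\\
with site and species parameters:\\
Multiline process and matrix product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}
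We extend the $n$-species totally asymmetric zero range process ($n$-TAZRP)
of Kuniba, Maruyama and Okado to an integrable family with one parameter for each
site and two for each species.
In its basic continuous time member a group of particles hops at the rate $w_t+v_b$,
where $t$ is the largest species that leaves and $b$ is the smallest one that stays.
In another member a single particle hops at a rate which is the sum of
a site parameter and a species parameter.
We prove the Yang-Baxter equation for the underlying stochastic $R$ matrix.
From it we derive the steady state on a ring, both as a positive sum over $n$-line states and
as a matrix product over $n(n-1)/2$ oscillators at $q=0$, together with its normalization.
For the rates $w_t+v_b$ we also construct an $n$-line process which projects to the model.

\section{Introduction}\label{sec:intro}

In a zero range process, particles jump at rates that are read off from
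the departure site alone \cite{EH}.
Steady states of such processes with many species are seldom known exactly.
One exception is the $n$-species totally asymmetric zero range process ($n$-TAZRP)
on the ring $\Z_L$, due to Kuniba, Maruyama and Okado \cite{KMO1,KMO2}.
There any number of the smallest particles of a site may hop together to the left,
and every such hop has rate $1$.
Its steady state is the image of the uniform measure on $n$-line states
under a projection $\pi$ \cite[Th.4.8]{KMO1}, and it is given by
a trace over $n(n-1)/2$ Fock spaces \cite[Th.5.8]{KMO1}.

These results have since been extended in two separate directions.
In \cite{KMO3} the rate depends on the {\em species} of the last particle that hops,
while all the sites are alike.
In the $U_q(A^{(1)}_n)$-zero range process \cite{KMMO} and its degenerations
there is a parameter for each {\em site}, but none for the species.
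Steady states of this second class were obtained in \cite{KO,AMM,ANP},
and for $q=0$ also in \cite{MS}.
To our knowledge no steady state formula was available
when both kinds of parameters are present,
or when the rate also depends on the species left behind.
In this paper we solve a model that has all these features.
The results are as follows.

(i) We define Markov transfer matrices $T(\lambda|\mu_1,\ldots,\mu_L)$
with site parameters $\mu_i$ and two families of species parameters,
$w_1,\ldots,w_n$ and $v_1,\ldots,v_{n+1}$.
They commute for different $\lambda$, because the local transition
probabilities satisfy the Yang-Baxter equation (Theorem \ref{th:ybe}).
At $\mu_1=\cdots=\mu_L=0$ they give a continuous time process with the rates $w_t+v_b$,
where $t$ is the largest hopping species and $b$ is the smallest remaining one.

(ii) The main result, Theorem \ref{th:mp}, expresses the steady state probability as
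\begin{align*}
{\mathbb P}(\sigma_1,\ldots,\sigma_L)
=\mathrm{Tr}\bigl(X_{\sigma_1}(\mu_1)\cdots X_{\sigma_L}(\mu_L)\bigr)
=\sum_{{\bf x}\in\pi^{-1}(\sigma_1,\ldots,\sigma_L)}W({\bf x}).
\end{align*}
The Fock spaces and the projection $\pi$ are those of the homogeneous model.
The weight $W({\bf x})$ is a product of one positive factor for each box of
the $n$-line state ${\bf x}$.
In continuous time this factor is just a rate $w_t+v_b$,
where $b$ is the last customer served in the box and $t$ is the next one in the queue.
The sum of all the weights is evaluated in Theorem \ref{th:Z}.

(iii) The family contains the models of \cite{KMO1} and \cite{KMO3} and
the $q=0$ cases of those in \cite{KO} and \cite{AMM}.
It also contains the process in which the largest particle of site $i$,
of species $a$, hops alone at the rate $u_i+y_a$ (Corollary \ref{co:uy}).

(iv) For the rates $w_t+v_b$ the weight $W$ is the steady state of
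an explicit $n$-line process, which $\pi$ maps onto the model (Theorem \ref{th:lp}).
It was asked in \cite{KMO3} how the case $v=0$ fits into
the framework of \cite{KMO1,KMO2}.
This supplies the multiline process for it.
We do not address the tetrahedron equation.

(v) The additive form $w_t+v_b$ is necessary for our formula to hold
(Proposition \ref{pr:nec}).

Several ideas are borrowed.
Additive rates and their cross ratio deformation were suggested by
Cantini's inhomogeneous multispecies exclusion process \cite{C},
and we use exchange relations in the way he does.
The use of an $R$ matrix with infinitely many particles of one species as a queue
is taken from Aggarwal, Nicoletti and Petrov \cite{ANP}.
The recursion in $n$ for the operators $X_\sigma$ follows
the pattern of \cite{AM,KMO3,KO}.
Multiline processes go back to Ferrari and Martin \cite{FM},
and coupling two chains through an intertwining relation to Diaconis and Fill \cite{DF}.
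Our family lives at $q=0$, so the results of \cite{KO,AMM,ANP} for $q\neq0$
are not special cases of it.

Section \ref{sec:model} defines the processes.
Section \ref{sec:R} proves the Yang-Baxter equation.
In Section \ref{sec:line} we obtain the steady state from weighted $n$-line states
and construct the $n$-line process.
Section \ref{sec:f} contains the matrix product formula, the normalization
and the special cases.

We write $[a,b]=\{a,a+1,\ldots,b\}$ and $(x)_+=\max(x,0)$, and we assume $L\ge2$.

\section{$n$-TAZRP with site and species parameters}\label{sec:model}

\subsection{Continuous time process}
A {\em local state} is a finite multiset $\alpha$ with entries in $[1,n]$.
We denote its size by $|\alpha|$ and the multiplicity of $a$ in it by $\alpha^a$.
Sums and differences are those of multisets, and we set $\min\emptyset=n+1$.
We call $\gamma$ an {\em upper part} of $\beta$, and write $\gamma\preceq\beta$,
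if $\gamma\subseteq\beta$ and no entry of $\beta-\gamma$ exceeds $\min\gamma$.
There is exactly one upper part of each size in $[0,|\beta|]$.
We write $\gamma\prec\beta$ if moreover $\gamma\neq\beta$.

Let $V=\bigoplus_\alpha\C|\alpha\rangle$.
A configuration $\bs=(\sigma_1,\ldots,\sigma_L)$ of local states on $\Z_L$
labels a basis vector of $V^{\otimes L}$.
We fix ${\bf m}=(m_1,\ldots,m_n)\in(\Z_{\ge1})^n$ and let $S({\bf m})$ be
the {\em sector} of configurations with $m_a$ particles of species $a$ for every $a$.

Let $w_1,\ldots,w_n,v_1,\ldots,v_{n+1}$ be real numbers such that
\begin{align}\label{r}
r(t,b):=w_t+v_b>0\qquad(t\in[1,n],\ b\in[t,n+1]).
\end{align}
For each $i\in\Z_L$ and $\gamma\prec\sigma_{i+1}$, the particles
$\sigma_{i+1}-\gamma$ hop together from site $i+1$ to site $i$ at the rate
$r(\max(\sigma_{i+1}-\gamma),\min\gamma)$.
For example, the groups $1$, $13$, $133$, $1335$ leave the local state $1335$ at the rates
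$w_1+v_3$, $w_3+v_3$, $w_3+v_5$, $w_5+v_{n+1}$.
The Markov matrix is
\begin{align}\label{H}
H=\sum_{i\in\Z_L}h_i,\qquad
h|\alpha,\beta\rangle=\sum_{\gamma\prec\beta}r\bigl(\max(\beta-\gamma),\min\gamma\bigr)
\bigl(|\alpha+\beta-\gamma,\gamma\rangle-|\alpha,\beta\rangle\bigr),
\end{align}
where $h_i$ is $h$ acting on the sites $i,i+1$.
The choice $w_a=1$, $v_b=0$ is the $n$-TAZRP of \cite{KMO1}.

\subsection{Discrete time process}
Let $I$ be the open interval of real $z$ such that $1-w_az>0$ and $1+v_bz>0$
for all $a,b$. It contains $0$.
For $\lambda,\mu\in I$ set
\begin{align}\label{p}
p_{t,b}(\lambda,\mu)=\frac{(1-w_t\mu)(1+v_b\lambda)}{(1-w_t\lambda)(1+v_b\mu)}
=1-\frac{(\mu-\lambda)\,r(t,b)}{(1-w_t\lambda)(1+v_b\mu)}.
\end{align}
This lies in $(0,1)$ if $\lambda<\mu$ and $t\le b$.

Given a local state $\beta$, examine its particles in decreasing order.
A particle $t$ which follows a particle $b$ is selected with probability
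$p_{t,b}(\lambda,\mu)$, where $b=n+1$ for the first one. Stop at the first failure.
The selected particles form a random upper part of $\beta$, whose law we denote by
$\Phi(\,\cdot\,|\beta;\lambda,\mu)$.
To write it down, put
\begin{align}\label{efg}
e_\gamma(z)=1+v_{\min\gamma}z,\quad
f_\gamma(z)=\prod_{a\in\gamma}\frac{1-w_az}{1+v_az},\quad
g_\gamma(z)=\frac{f_\gamma(z)e_\gamma(z)}{e_\emptyset(z)},\quad
G_\gamma(\lambda,\mu)=\frac{g_\gamma(\mu)}{g_\gamma(\lambda)}.
\end{align}
Then $G_\emptyset=1$ and $G_{\gamma+\{t\}}=G_\gamma\,p_{t,\min\gamma}$ for $t\le\min\gamma$.
Hence
\begin{align}\label{Phi}
\Phi(\gamma|\beta;\lambda,\mu)=
\begin{cases}
G_\gamma(\lambda,\mu)\dfrac{(\mu-\lambda)\,r(t,\min\gamma)}{(1-w_t\lambda)\,e_\gamma(\mu)}
&\text{if }\gamma\prec\beta,\ \text{with }t=\max(\beta-\gamma),\\[2mm]
G_\beta(\lambda,\mu)&\text{if }\gamma=\beta,
\end{cases}
\end{align}
and $\Phi$ vanishes unless $\gamma\preceq\beta$.
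We use (\ref{Phi}) as the definition for all $\lambda,\mu$.
It is equivalent to the sum rule
\begin{align}\label{tail}
\sum_{\gamma'\supseteq\gamma}\Phi(\gamma'|\beta;\lambda,\mu)=G_\gamma(\lambda,\mu)
\qquad(\gamma\preceq\beta).
\end{align}

For $\bmu=(\mu_1,\ldots,\mu_L)\in I^L$ define the transfer matrix
\begin{align}\label{T}
T(\lambda|\bmu)|\bs\rangle=\sum_{\gamma_1,\ldots,\gamma_L}
\prod_{i\in\Z_L}\Phi(\gamma_i|\sigma_i;\lambda,\mu_i)\,
|\sigma_1-\gamma_1+\gamma_L,\ldots,\sigma_L-\gamma_L+\gamma_{L-1}\rangle.
\end{align}
It is a Markov matrix when $\lambda\le\min_i\mu_i$.
In one time step the particles selected at each site move to the right.
With the cyclic shift
$C|\sigma_1,\ldots,\sigma_L\rangle=|\sigma_L,\sigma_1,\ldots,\sigma_{L-1}\rangle$ one has
$T(-\epsilon|0,\ldots,0)=C(1+\epsilon H+O(\epsilon^2))$.
So $H$ is a continuous time limit of (\ref{T}) in a moving frame.

\subsection{Steady state}\label{ss:ss}
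Suppose that $\lambda\le\mu_i$ for all $i$ and $\lambda<\mu_j$ for some $j$.
With positive probability site $j$ keeps all its particles and every other site
sends all of its particles on.
Thus the configuration concentrated at $j$ can be reached from every configuration.
It follows that in each sector $T(\lambda|\bmu)$ has a unique fixed vector up to a scalar,
the {\em steady state}, and that its left fixed vectors are constant.
For the same reason the kernel of $H$ in a sector is one-dimensional.
We denote the unnormalized components of a steady state by ${\mathbb P}(\bs)$.

\begin{example}\label{ex:small}
Take $n=L=2$, ${\bf m}=(1,2)$ and write $r_{tb}=r(t,b)$.
The steady state of $H$ is invariant under $C$ and is given by
\begin{align*}
{\mathbb P}(122,\emptyset)&=r_{11}r_{22}r_{23}(r_{13}+r_{22}+r_{23}),\\
{\mathbb P}(1,22)&=r_{11}r_{22}r_{23}r_{12},\\
{\mathbb P}(2,12)&=r_{11}r_{22}^2(r_{12}+r_{23}).
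\end{align*}
The normalization is the one produced by Theorem \ref{th:line}.
\end{example}

\section{Stochastic $R$ matrix}\label{sec:R}

\subsection{Yang-Baxter equation}
Define $\cR(\lambda,\mu)\in\mathrm{End}(V\otimes V)$ by
\begin{align*}
\cR(\lambda,\mu)|\alpha,\beta\rangle
=\sum_{\gamma\preceq\beta}\Phi(\gamma|\beta;\lambda,\mu)\,|\alpha+\beta-\gamma,\gamma\rangle,
\end{align*}
and let $\cR_i$ denote its action on the factors $i,i+1$.
From (\ref{tail}) and $G_\gamma(\lambda,\mu)G_\gamma(\mu,\kappa)=G_\gamma(\lambda,\kappa)$ we get
\begin{align}\label{semi}
\cR(\lambda,\mu)\cR(\mu,\kappa)=\cR(\lambda,\kappa),\qquad
\cR(\lambda,\lambda)=1,\qquad
\partial_\mu\cR(0,\mu)\big|_{\mu=0}=h.
\end{align}
In particular $\cR(\lambda,\mu)$ is invertible.

\begin{theorem}[Yang-Baxter equation]\label{th:ybe}
On $V^{\otimes3}$ one has
\begin{align}\label{ybe}
\cR_1(\mu,\kappa)\cR_2(\lambda,\kappa)\cR_1(\lambda,\mu)
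=\cR_2(\lambda,\mu)\cR_1(\lambda,\kappa)\cR_2(\mu,\kappa).
\end{align}
\end{theorem}

\begin{proof}
The matrix elements are rational in $\lambda,\mu,\kappa$.
So we may assume $\lambda<\mu<\kappa$ in $I$, and regard both sides as
random evolutions of a state $|\alpha,\beta,\varepsilon\rangle$.
Give the particles distinct labels, in an order refining that of the species,
and let each label inherit the parameters of its species.
Forgetting the labels maps upper parts bijectively to upper parts and preserves $\Phi$.
We may therefore assume that all the particles are distinct.

Let $\gamma$ and $\delta$ be the final contents of the second and the third factor.
They determine the first one. Put $\rho=\varepsilon-\delta$.
On the left hand side we draw successively
\begin{align*}
\beta'\sim\Phi(\cdot|\beta;\lambda,\mu),\quad
\delta\sim\Phi(\cdot|\varepsilon;\lambda,\kappa),\quad
\gamma\sim\Phi(\cdot|\beta'+\rho;\mu,\kappa).
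\end{align*}
On the right hand side we draw
\begin{align*}
\varepsilon'\sim\Phi(\cdot|\varepsilon;\mu,\kappa),\quad
\gamma'\sim\Phi(\cdot|\beta+\varepsilon-\varepsilon';\lambda,\kappa),\quad
\delta\sim\Phi(\cdot|\varepsilon';\lambda,\mu),
\end{align*}
and $\gamma=\gamma'+\rho'$ with $\rho'=\varepsilon'-\delta\preceq\rho$.
Note that $\varepsilon-\varepsilon'=\rho-\rho'$.
By (\ref{semi}) the law of $\delta$ is the same on both sides.
We condition on $\delta$ and compare the laws of $\gamma$.

\smallskip
{\em Step 1. The law of $\rho'$.}
Set $K_\emptyset=1$ and
\begin{align*}
K_\xi=\frac{\mu-\lambda}{\kappa-\lambda}\,
\frac{f_\xi(\kappa)e_\xi(\kappa)}{f_\xi(\mu)e_\xi(\mu)}\qquad(\xi\neq\emptyset).
\end{align*}
Then $K_{\xi+\{t\}}=K_\xi\,p_{t,\min\xi}(\mu,\kappa)$ for $\xi\ne\emptyset$ and $t\le\min\xi$.
Suppose $\omega\prec\omega'$, $\xi\neq\emptyset$ and $\min\xi\le\min\omega$.
By (\ref{efg}) and (\ref{Phi}),
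\begin{align*}
\frac{\Phi(\omega|\omega';\lambda,\mu)}{\Phi(\omega|\omega';\lambda,\kappa)}
=\frac{(\mu-\lambda)\,e_\omega(\kappa)}{(\kappa-\lambda)\,e_\omega(\mu)\,G_\omega(\mu,\kappa)},
\qquad
\frac{G_{\omega+\xi}(\mu,\kappa)}{G_\omega(\mu,\kappa)}
=\frac{f_\xi(\kappa)e_\xi(\kappa)e_\omega(\mu)}{f_\xi(\mu)e_\xi(\mu)e_\omega(\kappa)}.
\end{align*}
Multiplying these gives
\begin{align}\label{key}
\Phi(\omega|\omega';\lambda,\mu)\,G_{\omega+\xi}(\mu,\kappa)
=\Phi(\omega|\omega';\lambda,\kappa)\,K_\xi.
\end{align}
Now let $\emptyset\neq\xi\preceq\rho$.
We have $\Phi(\delta|\varepsilon';\lambda,\mu)=\Phi(\delta|\varepsilon;\lambda,\mu)$
whenever $\delta\prec\varepsilon'\preceq\varepsilon$.
So the joint probability of $\delta$ and $\rho'\supseteq\xi$ is
$G_{\delta+\xi}(\mu,\kappa)\Phi(\delta|\varepsilon;\lambda,\mu)$.
By (\ref{key}), conditionally on $\delta$,
\begin{align}\label{K}
\Pr(\rho'\supseteq\xi)=K_\xi\qquad(\xi\preceq\rho).
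\end{align}

\smallskip
{\em Step 2. Outcomes that are not upper parts of $\beta+\rho$.}
On both sides $\gamma=\bar\beta+\bar\rho$ with $\bar\beta\preceq\beta$ and $\bar\rho\preceq\rho$,
and no entry of $\rho-\bar\rho$ exceeds $\min\bar\beta$.
If $\gamma$ is not an upper part of $\beta+\rho$, it follows that
$\bar\beta\ne\beta$, $\bar\rho\neq\emptyset$ and $\max(\beta-\bar\beta)>\min\bar\rho$.
This forces $\beta'=\bar\beta$ on the left and $\rho'=\bar\rho$ on the right,
since otherwise $\max(\beta-\bar\beta)$ would be selected before $\min\bar\rho$.
Put $u=1-p_{\max(\rho-\bar\rho),\min\bar\rho}(\mu,\kappa)$, or $u=1$ if $\bar\rho=\rho$.
The probabilities of $\gamma$ on the two sides are
\begin{align*}
\Phi(\bar\beta|\beta;\lambda,\mu)\,G_{\bar\beta+\bar\rho}(\mu,\kappa)\,u
\qquad\text{and}\qquad
K_{\bar\rho}\,u\,\Phi(\bar\beta|\beta;\lambda,\kappa).
\end{align*}
They agree by (\ref{key}).

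\smallskip
{\em Step 3. The remaining outcomes.}
The upper parts of $\beta+\rho$ form a chain.
In view of Step 2 it is enough to show that
$\Pr(\gamma\supseteq\zeta)$ is the same on both sides for each
$\zeta\preceq\beta+\rho$.
Write $\zeta=\bar\beta+\bar\rho$ with $\bar\beta\preceq\beta$, $\bar\rho\preceq\rho$,
and let $\xi=\rho'\cap\bar\rho$.
By (\ref{tail}) the equality to be shown is
\begin{align}\label{goal}
G_{\bar\beta}(\lambda,\mu)\,G_\zeta(\mu,\kappa)
=\sum_{\xi\preceq\bar\rho}\Pr(\xi)\,G_{\zeta-\xi}(\lambda,\kappa),
\end{align}
where the law of $\xi$ is determined by (\ref{K}).
This is clear if $\bar\rho=\emptyset$.
In general put
\begin{align*}
D_{\bar\rho}=\frac{f_{\bar\rho}(\kappa)}{f_{\bar\rho}(\mu)},\qquad
N_{\bar\rho}=\sum_{\xi\prec\bar\rho}\Pr(\xi)\,
\frac{f_{\bar\rho-\xi}(\kappa)}{f_{\bar\rho-\xi}(\lambda)}.
\end{align*}
We claim that
\begin{align}\label{N}
N_{\bar\rho}+K_{\bar\rho}=D_{\bar\rho},\qquad
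N_{\bar\rho}=D_{\bar\rho}\,\frac{(\kappa-\mu)\,e_{\bar\rho}(\lambda)}{(\kappa-\lambda)\,e_{\bar\rho}(\mu)}
\quad(\text{the latter for }\bar\rho\neq\emptyset).
\end{align}
Every affine function $\phi$ satisfies
\begin{align}\label{aff}
(\kappa-\lambda)\phi(\mu)=(\kappa-\mu)\phi(\lambda)+(\mu-\lambda)\phi(\kappa).
\end{align}
The first equality in (\ref{N}) is trivial for $\bar\rho=\emptyset$.
For $\bar\rho\ne\emptyset$ it follows from the second one and (\ref{aff}) with $\phi=e_{\bar\rho}$.
Assume it for $\bar\rho$, and adjoin a new smallest entry $t$. Then
\begin{align*}
N_{\bar\rho+\{t\}}
&=\frac{f_{\{t\}}(\kappa)}{f_{\{t\}}(\lambda)}\bigl(N_{\bar\rho}+K_{\bar\rho}-K_{\bar\rho+\{t\}}\bigr)
=\frac{f_{\{t\}}(\kappa)}{f_{\{t\}}(\lambda)}\,D_{\bar\rho}
\Bigl(1-\frac{(\mu-\lambda)(1-w_t\kappa)}{(\kappa-\lambda)(1-w_t\mu)}\Bigr)\\
&=\frac{f_{\{t\}}(\kappa)}{f_{\{t\}}(\lambda)}\,D_{\bar\rho}\,
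\frac{(\kappa-\mu)(1-w_t\lambda)}{(\kappa-\lambda)(1-w_t\mu)}
=D_{\bar\rho+\{t\}}\,\frac{(\kappa-\mu)(1+v_t\lambda)}{(\kappa-\lambda)(1+v_t\mu)}.
\end{align*}
Thus (\ref{N}) holds by induction.

We have $e_{\zeta-\xi}=e_\zeta$ for $\xi\prec\bar\rho$.
After division by
$f_{\bar\beta}(\kappa)e_\emptyset(\lambda)/(f_{\bar\beta}(\lambda)e_\emptyset(\kappa))$,
the equality (\ref{goal}) therefore reads
\begin{align*}
D_{\bar\rho}\,\frac{e_{\bar\beta}(\mu)\,e_\zeta(\kappa)}{e_{\bar\beta}(\lambda)\,e_\zeta(\mu)}
=N_{\bar\rho}\,\frac{e_\zeta(\kappa)}{e_\zeta(\lambda)}
+K_{\bar\rho}\,\frac{e_{\bar\beta}(\kappa)}{e_{\bar\beta}(\lambda)}.
\end{align*}
If $\min\zeta\in\bar\beta$, then $e_\zeta=e_{\bar\beta}$ and this is the first equality in (\ref{N}).
If $\min\zeta\in\bar\rho$, then $e_\zeta=e_{\bar\rho}$, and by the second equality in (\ref{N})
this is (\ref{aff}) with $\phi=e_{\bar\beta}$.
\end{proof}

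\subsection{Commuting transfer matrices}

\begin{corollary}\label{co:com}
$T(\lambda|\bmu)T(\lambda'|\bmu)=T(\lambda'|\bmu)T(\lambda|\bmu)$.
\end{corollary}

\begin{proof}
This is the usual argument \cite{Bax}.
The matrix $T(\lambda|\bmu)$ arises from the operator
$\cR_L(\lambda,\mu_L)\cdots\cR_1(\lambda,\mu_1)$ on $V^{\otimes(L+1)}$ by
identifying the incoming first factor with the outgoing last one and summing over it.
Fix an initial and a final configuration in the same sector.
The matrix elements of the two products of transfer matrices are then
traces of two operators on the auxiliary space $V\otimes V$.
Applying (\ref{ybe}) $L$ times shows that these operators are
conjugate under $\cR(\lambda,\lambda')$.
All three operators preserve the finite dimensional subspaces of $V\otimes V$ with
a fixed total content. So the traces agree on each of these subspaces.
\end{proof}

Since $\Phi(\sigma_1|\sigma_1;\mu_1,\mu_1)=1$, the definition (\ref{T}) also gives
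\begin{align}\label{scat}
T(\mu_1|\bmu)=C\,\cR_{L-1}(\mu_1,\mu_L)\cdots\cR_2(\mu_1,\mu_3)\cR_1(\mu_1,\mu_2).
\end{align}

\section{Weighted $n$-line states}\label{sec:line}

\subsection{Queues and the projection $\pi$}
As in \cite{KMO1}, set $\ell_a=m_a+\cdots+m_n$ and
\begin{align*}
B({\bf m})=B_{\ell_1}\otimes\cdots\otimes B_{\ell_n},\qquad
B_\ell=\{(x_1,\ldots,x_L)\in(\Z_{\ge0})^L\mid x_1+\cdots+x_L=\ell\},
\end{align*}
where $\otimes$ is the product of sets.
The elements of $B({\bf m})$ are the {\em $n$-line states}.
Let $S_a$ be the set of configurations with $m_c$ particles of species $c$ for $c\ge a$ and
no other particles.
Thus $S_1=S({\bf m})$, and $S_{n+1}$ consists of the empty configuration.

Fix $a\in[1,n]$.
A {\em queue} is a multiset in $[a,n]$ with infinitely many entries $a$ and
finitely many other entries.
Its upper parts are always taken to be finite.
For $\be\in S_{a+1}$, local states $\sigma_i$ and queues $Q_i$, consider the equations
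\begin{align}\label{queue}
\sigma_i\preceq Q_i,\qquad Q_{i-1}=Q_i-\sigma_i+\eta_i\qquad(i\in\Z_L).
\end{align}
The queue travels to the left.
At site $i$ its largest members $\sigma_i$ are served, and after that
the particles $\eta_i$ join it. We put
\begin{align*}
\bar Q_i=Q_i-\sigma_i,\qquad t_i=\max\bar Q_i.
\end{align*}
So $\min\sigma_i$ is the last species served at site $i$, and $t_i$ is the next one in line.

\begin{lemma}\label{le:queue}
For each $\be\in S_{a+1}$ and $(x_1,\ldots,x_L)\in B_{\ell_a}$, the equations
(\ref{queue}) have exactly one solution with $|\sigma_i|=x_i$ for all $i$.
This solution satisfies $\bs\in S_a$.
\end{lemma}

\begin{proof}
For $c>a$ let $q^c_i$ and $k^c_i$ count the entries $\ge c$ in $Q_i$ and in $\eta_i$.
The equations amount to $q^c_{i-1}=(q^c_i-x_i)_++k^c_i$.
Going once around the ring gives
$q^c_L=\max\bigl(q^c_L-(\ell_a-\ell_c),\,M^c\bigr)$.
Here $M^c\ge0$ does not involve $q^c_L$ and is a nondecreasing function of the $k^c_i$.
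Since $\ell_a>\ell_c$, the only solution is $q^c_L=M^c$.
These numbers decrease weakly in $c$, so they do define a queue.
Summing (\ref{queue}) over $i$ shows that $\bs$ has $m_c$ particles of each species $c>a$.
The other $\ell_a-\ell_{a+1}=m_a$ particles have species $a$.
\end{proof}

Given ${\bf x}={\bf x}^1\otimes\cdots\otimes{\bf x}^n\in B({\bf m})$,
start with the empty configuration $\bs^{(n+1)}$.
For $a=n,\ldots,1$ let $\bs^{(a)}\in S_a$ be the solution for
$\be=\bs^{(a+1)}$ and ${\bf x}^a$, and denote its $t_i$ by $t^{(a)}_i$.
We call $\bs^{(a)}$ {\em row $a$} and put $\pi({\bf x})=\bs^{(1)}$.
This is the projection of \cite{KMO1}, written through
the embedding rule of \cite[Sec.4.4]{KMO1}:
the entries of $Q_i$ larger than $a$ are the $H$-lines that arrive at site $i$.

We define the weight of ${\bf x}$ by
\begin{align}\label{W}
W({\bf x})=\prod_{a=1}^n\prod_{i\in\Z_L}W\bigl(\sigma^{(a)}_i,t^{(a)}_i;\mu_i\bigr),\qquad
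W(\sigma,t;z)=\frac{w_t+v_{\min\sigma}}{(1-w_tz)\,g_\sigma(z)}.
\end{align}
It is positive for $\bmu\in I^L$, because $t_i\le\min\sigma_i$.
At $z=0$ the factor $W(\sigma,t;z)$ is the rate $r(t,\min\sigma)$.

\begin{example}
Take ${\bf x}=114\otimes202\otimes210\otimes001$ with $(n,L)=(4,3)$, as in \cite{KMO1}.
The rows $4,3,2,1$ are
$(\emptyset,\emptyset,4)$, $(33,4,\emptyset)$, $(24,\emptyset,33)$ and $(3,3,1124)$.
At $\bmu=0$ they contribute
\begin{align*}
W({\bf x})=(r_{45}r_{45}r_{44})(r_{33}r_{34}r_{35})(r_{22}r_{25}r_{23})(r_{13}r_{33}r_{11}).
\end{align*}
\end{example}

\subsection{Exchange relation}
For $\be\in S_{a+1}$ and $\bs\in S_a$ write $\be\sim\bs$ if (\ref{queue}) has a solution.
The queues are then unique by Lemma \ref{le:queue}.
Define a linear map $A(\bmu)=A^{(a)}(\bmu):\C S_{a+1}\to\C S_a$ by the matrix elements
\begin{align*}
A(\bs,\be)=\prod_{i\in\Z_L}W(\sigma_i,t_i;\mu_i)\quad\text{if }\be\sim\bs,\qquad
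A(\bs,\be)=0\quad\text{otherwise}.
\end{align*}
By Lemma \ref{le:queue},
\begin{align}\label{P}
|P(\bmu)\rangle:=\sum_{{\bf x}\in B({\bf m})}W({\bf x})|\pi({\bf x})\rangle
=A^{(1)}(\bmu)\cdots A^{(n)}(\bmu)|\emptyset,\ldots,\emptyset\rangle.
\end{align}

\begin{proposition}\label{pr:ex}
Let $s_i$ interchange $\mu_i$ and $\mu_{i+1}$. For every $i\in\Z_L$,
\begin{align}\label{exch}
\cR_i(\mu_i,\mu_{i+1})\,A(\bmu)=A(s_i\bmu)\,\cR_i(\mu_i,\mu_{i+1}).
\end{align}
Consequently
\begin{align}\label{inter}
T(\mu_1|\bmu)\,A(\bmu)=A(\bmu)\,T(\mu_1|\bmu),\qquad H\,A(0)=A(0)\,H.
\end{align}
\end{proposition}

\begin{proof}
The formula (\ref{Phi}) makes sense when $\beta$ is a queue $Q$.
For $\sigma\preceq Q$ and $t=\max(Q-\sigma)$ it gives
\begin{align}\label{PhiW}
\Phi(\sigma|Q;\mu,\kappa)=\frac{(\kappa-\mu)f_\sigma(\kappa)}{e_\emptyset(\kappa)}\,W(\sigma,t;\mu).
\end{align}
Take $\kappa$ generic.
The product over $i$ of the prefactors in (\ref{PhiW}) is the same for all $\bs\in S_a$,
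and it is symmetric in $\bmu$.
So in proving (\ref{exch}) we may replace $W(\sigma_i,t_i;\mu_i)$ by
$\Phi(\sigma_i|Q_i;\mu_i,\kappa)$.
By (\ref{queue}) this is the matrix element of $\cR(\mu_i,\kappa)$
from $|\eta_i,Q_i\rangle$ to $|Q_{i-1},\sigma_i\rangle$.

Now take the matrix element of
\begin{align*}
\cR_2(\mu_i,\mu_{i+1})\cR_1(\mu_i,\kappa)\cR_2(\mu_{i+1},\kappa)
=\cR_1(\mu_{i+1},\kappa)\cR_2(\mu_i,\kappa)\cR_1(\mu_i,\mu_{i+1})
\end{align*}
from $|\eta_i,\eta_{i+1},Q_{i+1}\rangle$ to $|Q_{i-1},\sigma_i,\sigma_{i+1}\rangle$.
Theorem \ref{th:ybe} applies to it.
Indeed, in every term exactly $|\sigma_i|+|\sigma_{i+1}|$ particles are taken from the queue,
so the infinitely many $a$'s can be replaced by any finite number larger than this.
Multiply by the factors of the other sites and sum over the queues.
The sums are finite by Lemma \ref{le:queue}, and the result is (\ref{exch}).

The definition of $A$ gives $C\,A(\mu_2,\ldots,\mu_L,\mu_1)=A(\bmu)\,C$.
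Together with (\ref{scat}) and (\ref{exch}) this proves the first relation in (\ref{inter}).
Differentiating (\ref{exch}) in $\mu_{i+1}$ at $\bmu=0$ and using (\ref{semi}), we find
$h_iA-Ah_i=\partial_iA-\partial_{i+1}A$, where $\partial_i=\partial/\partial\mu_i$.
The sum over $i\in\Z_L$ is the second relation.
\end{proof}

\subsection{Steady state}

\begin{theorem}[Steady state from $n$-line states]\label{th:line}
Let $\bmu\in I^L$.
For every $\lambda\in I$ with $\lambda<\min_i\mu_i$, the vector (\ref{P}) is
the steady state of $T(\lambda|\bmu)$ in the sector $S({\bf m})$.
The vector $|P(0)\rangle$ is the steady state of $H$.
\end{theorem}

\begin{proof}
The empty configuration is fixed by $T$ and annihilated by $H$.
So (\ref{P}) and (\ref{inter}) give $H|P(0)\rangle=0$ and
$T(\mu_1|\bmu)|P(\bmu)\rangle=|P(\bmu)\rangle$.
Assume first that $\mu_1<\mu_j$ for all $j\neq1$.
By Section \ref{ss:ss} the fixed space of $T(\mu_1|\bmu)$ is one-dimensional.
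Hence $T(\lambda|\bmu)|P(\bmu)\rangle$ is a multiple of $|P(\bmu)\rangle$
by Corollary \ref{co:com}.
The factor is $1$, because $T(\lambda|\bmu)$ preserves the sum of the components
and this sum is positive.
The resulting identity is rational in $\lambda$ and $\bmu$ with no poles in $I^{L+1}$,
so the assumption on $\mu_1$ can be dropped.
\end{proof}

In particular the steady state probabilities of $H$ are polynomials in
$w_1,\ldots,w_n$, $v_1,\ldots,v_{n+1}$ with nonnegative integer coefficients.

\subsection{$n$-line process}
In this subsection $\bmu=0$.
By a {\em hop} $(i,\xi)$ of a configuration we mean the transition of $H$ in which
$\xi\neq\emptyset$ moves from site $i+1$ to site $i$.
We write $\rate(\cdot)$ for its rate in (\ref{H}).
Suppose $\be\sim\bs$.
A hop $(i,\xi)$ of $\bs$ is {\em free} if $\min\xi\ge t_i$, and {\em bound} otherwise.
A hop $(i,\chi)$ of $\be$ is {\em silent} if $\chi\subseteq\bar Q_i$.

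\begin{lemma}\label{le:hop}
In (1) and (2) assume $\be\sim\bs$.
\begin{enumerate}
\item If $\bs\to\bs'$ is free, then $\be\sim\bs'$.
If $\be\to\be'$ is silent, then $\be'\sim\bs$.
\item If the hop $(i,\xi):\bs\to\bs'$ is bound, then $\sigma_i\prec\eta_{i+1}$.
The {\em induced hop} $(i,\eta_{i+1}-\sigma_i):\be\to\be'$ satisfies $\be'\sim\bs'$ and
\begin{align}\label{flux}
A(\bs,\be)\,\rate(\bs\to\bs')=\rate(\be\to\be')\,A(\bs',\be').
\end{align}
\item Let $\be\to\be'$ be a hop and let $\be'\sim\bs'$.
Then exactly one of the following holds.
Either $\be\sim\bs'$ and the hop is silent, or the hop is induced by
a bound hop $\bs\to\bs'$, which is then unique.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we exhibit a solution of (\ref{queue}) in which
only the queue $Q_i$ is changed.

(1) For a free hop $(i,\xi)$ take $Q_i+\xi$.
For a silent hop $(i,\chi)$ take $Q_i-\chi$.

(2) We have $Q_i=\bar Q_{i+1}+\eta_{i+1}$ and $t_{i+1}\le\min\xi<t_i$.
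So all the entries $\ge t_i$ of $Q_i$ come from $\eta_{i+1}$.
This shows $\sigma_i\prec\eta_{i+1}$ and $\max(\eta_{i+1}-\sigma_i)=t_i$.
After the two hops take $Q'_i=\bar Q_{i+1}+\xi+\sigma_i$.
Its upper part $\sigma_i+\xi$ is served, so that
$t'_i=t_{i+1}$ and $\min\sigma'_i=\min\xi$. Moreover $t'_{i+1}=\max\xi$.
Apart from the common factors of the other sites, both sides of (\ref{flux}) equal
\begin{align*}
r(t_{i+1},\min\xi)\;r(t_i,\min\sigma_i)\;r\bigl(\max\xi,\min(\sigma_{i+1}-\xi)\bigr).
\end{align*}

(3) Let $(i,\chi)$ be the hop, and let $Q'_j$ be the queues of $\be'\sim\bs'$.
A silent hop has $\max\chi\le\min\sigma'_i$, and an induced hop has
$\max\chi>\min\sigma'_i$. So the two alternatives exclude each other.

If $\max\chi\le\min\sigma'_i$, the queue $Q'_i+\chi$ shows that
$\be\sim\bs'$ and that the hop is silent.

If $\max\chi>\min\sigma'_i$, every entry of $\eta'_{i+1}$ exceeds $\min\sigma'_i$.
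Hence $\eta'_{i+1}\subseteq\sigma'_i$, and $\xi=\sigma'_i-\eta'_{i+1}$ is
a nonempty upper part of $\bar Q'_{i+1}$.
Put $\sigma_i=\eta'_{i+1}$ and $\sigma_{i+1}=\sigma'_{i+1}+\xi$, leaving the other sites
as in $\bs'$. By (2) there is no other candidate for $\bs$.
The queue $Q_i=\bar Q'_{i+1}-\xi+\eta_{i+1}$ shows that $\be\sim\bs$,
with $t_i=\max\chi>\min\xi$.
So $(i,\xi)$ is bound and induces $(i,\chi)$.
\end{proof}

The {\em $n$-line process} is the following Markov process on $B({\bf m})$.
A transition is initiated in one of two ways.
\begin{itemize}
\item Any hop of row $1$ occurs at its rate in $H$.
\item For $a\in[1,n-1]$ put $\bs=\bs^{(a)}$ and $\be=\bs^{(a+1)}$.
A silent hop $\be\to\be'$ at $i$ occurs at the rate
\begin{align*}
\rate(\be\to\be')\,\frac{A(\bs,\be')}{A(\bs,\be)}
=\rate(\be\to\be')\,\frac{r(t'_i,\min\sigma_i)}{r(t_i,\min\sigma_i)}.
\end{align*}
\end{itemize}
Whenever a hop of some row is bound with respect to the next higher row,
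the induced hop of that row takes place at the same time, and this rule is iterated.
All the hops of row $n$ are free.
By Lemmas \ref{le:queue} and \ref{le:hop}, the configurations so obtained are
the rows of a new $n$-line state.
Let $H_{\rm LP}$ be the Markov matrix of this process.

\begin{theorem}[Steady state of $n$-line process]\label{th:lp}
One has $\pi H_{\rm LP}=H\pi$, and the unique steady state of $H_{\rm LP}$ is
$\sum_{{\bf x}\in B({\bf m})}W({\bf x})|{\bf x}\rangle$.
\end{theorem}

\begin{proof}
Row $1$ changes only through the transitions that it initiates.
This gives the first claim.

Consider the analogous process on the rows $a,\ldots,n$, in which row $a$ plays
the role of row $1$.
We show by descending induction on $a$ that the product of the weights of these rows is stationary.
This is trivial for $a=n+1$.
Write a state as $({\bf y},\bs)$, where $\bs$ is row $a$ and ${\bf y}$ consists of
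the higher rows. Let $\be$ be row $a+1$.
The weight of the state is $W({\bf y})A(\bs,\be)$.
Let $d(\bs)$ and $d(\be)$ be the total exit rates under $H$, and let $d'$ be
the total rate of the transitions initiated in the rows $\geq a+2$. Put
\begin{align*}
J=\sum_{\bs^-\to\bs\ \text{free}}A(\bs^-,\be)\,\rate(\bs^-\to\bs),\qquad
J'=\sum_{\be\to\be'\ \text{silent}}\rate(\be\to\be')\,A(\bs,\be').
\end{align*}
The flux out of $({\bf y},\bs)$ is $W({\bf y})\bigl(A(\bs,\be)(d(\bs)+d')+J'\bigr)$.

By Lemma \ref{le:hop}, each transition into ${\bf y}$ of the process on the higher rows
lifts to exactly one transition into $({\bf y},\bs)$, and
its flux is multiplied by $A(\bs,\be)$.
By induction these lifts contribute $W({\bf y})A(\bs,\be)(d(\be)+d')$ in total.
The only other transitions into $({\bf y},\bs)$ are the free hops of row $a$,
which contribute $W({\bf y})J$. So it remains to prove
\begin{align*}
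J-d(\bs)A(\bs,\be)=J'-d(\be)A(\bs,\be).
\end{align*}
This is the $(\bs,\be)$ element of $HA(0)=A(0)H$, after the bound hops on the left
have been cancelled against the induced hops on the right by Lemma \ref{le:hop} (2), (3).

For uniqueness, first gather row $1$ at one site.
If row $a$ is concentrated at site $j$, every hop $(i,\chi)$ of row $a+1$ with $i\ne j$ is silent.
So row $a+1$ can be gathered at site $j+1$ without changing the lower rows.
Thus one fixed state is accessible from all the states.
\end{proof}

\begin{remark}
For $w_a=1$ and $v_b=0$ the weight is uniform.
The process still differs from the one in \cite[Sec.3]{KMO1},
where a hop is passed on to the higher row whenever $|\eta_{i+1}|>|\sigma_i|$.
\end{remark}

\section{Formulae for steady state probability}\label{sec:f}

\subsection{Matrix product formula}
Let $F=\bigoplus_{k\ge0}\C|k\rangle$ be the Fock space of the $q=0$-oscillators,
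\begin{align*}
{\bf a}^\pm|k\rangle=|k\pm1\rangle\quad(|{-1}\rangle=0),\qquad
{\bf k}|k\rangle=\delta_{k,0}|k\rangle.
\end{align*}
Fix $a$ and take one copy of $F$ for each $c\in[a+1,n]$, with operators
${\bf a}^\pm_c,{\bf k}_c$.
A queue $Q$ corresponds to the basis vector
$|Q\rangle=\bigotimes_{c>a}|Q^c\rangle$ of $F^{\otimes(n-a)}$.
The projections onto the queues with $\max Q=t$ are
\begin{align*}
{\bf p}_a={\bf k}_{a+1}\cdots{\bf k}_n,\qquad
{\bf p}_t=(1-{\bf k}_t)\,{\bf k}_{t+1}\cdots{\bf k}_n\quad(t>a).
\end{align*}
For local states $\sigma$ with entries in $[a,n]$ and $\eta$ with entries in $[a+1,n]$, set
\begin{align}\label{Lop}
{\mathcal L}^{(a)}_{\sigma,\eta}(z)=
\Bigl(\prod_{c>a}({\bf a}^+_c)^{\eta^c}\Bigr)
\Bigl(\sum_{t=a}^nW(\sigma,t;z)\,{\bf p}_t\Bigr)
\Bigl(\prod_{c>a}{\bf k}_c^{\sigma^a+\cdots+\sigma^{c-1}}({\bf a}^-_c)^{\sigma^c}\Bigr),
\end{align}
with $W$ as in (\ref{W}). Define recursively
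\begin{align}\label{X}
X^{(n+1)}_\emptyset(z)=1,\qquad
X^{(a)}_\sigma(z)=\sum_\eta X^{(a+1)}_\eta(z)\otimes{\mathcal L}^{(a)}_{\sigma,\eta}(z),\qquad
X_\sigma(z)=X^{(1)}_\sigma(z).
\end{align}
The $X_\sigma(z)$ is an infinite matrix indexed by the basis of $F^{\otimes n(n-1)/2}$.
For $z\in I$ its entries are nonnegative.

\begin{theorem}[Matrix product formula]\label{th:mp}
Assume (\ref{r}), and let $\lambda,\mu_1,\ldots,\mu_L\in I$ with $\lambda<\min_i\mu_i$.
The steady state probability of $T(\lambda|\bmu)$ in the sector $S({\bf m})$ is
\begin{align*}
{\mathbb P}(\sigma_1,\ldots,\sigma_L)
=\mathrm{Tr}\bigl(X_{\sigma_1}(\mu_1)\cdots X_{\sigma_L}(\mu_L)\bigr)
=\sum_{{\bf x}\in\pi^{-1}(\bs)}W({\bf x}),
\end{align*}
where the trace over $F^{\otimes n(n-1)/2}$ has finitely many nonzero terms.
At $\mu_1=\cdots=\mu_L=0$ the same formula gives the steady state probability of
the continuous time process (\ref{H}).
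\end{theorem}

\begin{proof}
The rightmost factor of (\ref{Lop}) sends $|Q\rangle$ to $|Q-\sigma\rangle$ if
$\sigma\preceq Q$, and to $0$ otherwise.
Indeed, it removes $\sigma$ and then requires that no species larger than $\min\sigma$ is left.
The middle factor multiplies by $W(\sigma,\max(Q-\sigma);z)$, and the left one adds $\eta$.
Hence for $\bs\in S_a$ the trace of
${\mathcal L}^{(a)}_{\sigma_1,\eta_1}(\mu_1)\cdots{\mathcal L}^{(a)}_{\sigma_L,\eta_L}(\mu_L)$
is the weighted sum over the solutions of (\ref{queue}).
It vanishes unless $\be\in S_{a+1}$, and in that case it equals $A^{(a)}(\bs,\be)$.
Now expand the trace by (\ref{X}), which is legitimate since all the terms are nonnegative.
We obtain the component at $\bs$ of the vector (\ref{P}),
and Theorem \ref{th:line} applies.
\end{proof}

\begin{example}
For $n=2$ and $z=0$ the operator is
\begin{align*}
X_\sigma(0)=\Bigl(w_2+v_3+(w_2+v_2)\sum_{j\ge1}({\bf a}^+)^j\Bigr)
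\bigl(w_1{\bf k}+w_2(1-{\bf k})+v_{\min\sigma}\bigr)\,
{\bf k}^{\sigma^1}({\bf a}^-)^{\sigma^2}.
\end{align*}
For $w_a=1$ and $v_b=0$ it becomes the operator in \cite[Ex.5.7]{KMO1}.
\end{example}

\subsection{Normalization}

\begin{theorem}\label{th:Z}
The probabilities in Theorem \ref{th:mp} satisfy
$\sum_{\bs\in S({\bf m})}{\mathbb P}(\bs)=Z_1\cdots Z_n$ with
\begin{align*}
Z_a=\oint\frac{dz}{2\pi\sqrt{-1}}\,
\frac{w_a+v_a}{(1-w_az)(1+v_az)}
\prod_{i=1}^L\frac{1+v_{n+1}z}{z-\mu_i}
\prod_{c=a}^n\Bigl(\frac{1+v_cz}{1-w_cz}\Bigr)^{m_c},
\end{align*}
where the contour encloses $\mu_1,\ldots,\mu_L$ and none of the points $1/w_c$.
\end{theorem}

\begin{proof}
We show that $\sum_\bs A^{(a)}(\bs,\be)=Z_a$ for every $\be\in S_{a+1}$.
Both sides are rational in the parameters.
So we may take them generic, with $\mu_1<\mu_j$ for $j\ne1$.
By (\ref{inter}) the column sums of $A^{(a)}$ form a left fixed vector of $T(\mu_1|\bmu)$.
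By Section \ref{ss:ss} they do not depend on $\be$.

Take $\be$ concentrated at site $1$, and put $\ell=\ell_a$.
Let $\beta$ be the multiset of all the particles of a configuration in $S_a$,
and let $\beta_k$ be its upper part of size $k$.
The queue $Q_L$ is $\beta$ with infinitely many $a$'s added.
The sites $L,\ldots,1$ serve consecutive portions of it.
Let $U(k)$ be the total weight of the ways in which they serve exactly $\beta_k$.
The column sum is $U(\ell)$.

Apply (\ref{tail}) to the queue $Q_L-\beta_k$ and use (\ref{PhiW}) with $\kappa=z$.
This gives
\begin{align*}
\frac{e_\emptyset(z)}{z-\mu}\,f_{\beta_k}(z)
=\sum_{j=k}^{\ell}W\bigl(\beta_j-\beta_k,\max(Q_L-\beta_j);\mu\bigr)f_{\beta_j}(z)
+\frac{f_\beta(z)(1-w_az)}{(z-\mu)\,g_{\beta-\beta_k+\{a\}}(\mu)}.
\end{align*}
Starting from $f_{\beta_0}=1$ and iterating with $\mu=\mu_L,\ldots,\mu_1$, we get
\begin{align*}
\prod_{i=1}^L\frac{e_\emptyset(z)}{z-\mu_i}
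=\sum_{k=0}^\ell U(k)f_{\beta_k}(z)+f_\beta(z)(1-w_az)E(z),
\end{align*}
where $E(z)$ is rational with poles only at the $\mu_i$.
Multiply this by $(w_a+v_a)/\bigl(f_\beta(z)(1-w_az)(1+v_az)\bigr)$ and
add up the residues at the points $1/w_c$.

The term with $E$ is regular at these points.
A term with $k<\ell$ has no other pole, since $a\in\beta-\beta_k$, and
it is $O(z^{-2})$ at infinity. So it contributes $0$.
The term $k=\ell$ contributes $-U(\ell)$.
The left hand side becomes the integrand of $Z_a$.
It is $O(z^{-2})$ and its only other poles are the $\mu_i$, so it contributes $-Z_a$.
\end{proof}

For $w_a=1$, $v_b=0$ and $\bmu=0$ we find $Z_a=\binom{L-1+\ell_a}{\ell_a}=\#B_{\ell_a}$,
which is the normalization of \cite{KMO1}.

\subsection{Special cases}
Take $\bmu=0$ and $v_b=0$ for all $b$.
Then (\ref{H}) is the model of \cite{KMO3} with the order of the species reversed.
If also $w_a=1$, then $W({\bf x})=1$, and Theorem \ref{th:mp} returns the
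probabilities of \cite[Th.4.8, Th.5.8]{KMO1}.

Next take $w_a=1$, $v_1=\cdots=v_n=0$ and $v_{n+1}=v>0$.
Then (\ref{Phi}) is the $q=0$ value of the weight $\Phi_q(\gamma|\beta;\lambda',\mu')$
of \cite{KMMO,KO}, again with the species reversed, where
$\lambda'=v(1-\lambda)/(1+v)$ and $\mu'=v(1-\mu)/(1+v)$.

The next case has site and species parameters in continuous time.

\begin{corollary}\label{co:uy}
Let $u_1,\ldots,u_L$ and $y_1,\ldots,y_n$ be real numbers with $u_i+y_a>0$ for all $i,a$.
Consider the process in which a largest particle of site $i$ hops alone to site $i+1$,
at the rate $u_i+y_a$ if its species is $a$.
Its steady state probability in $S({\bf m})$ is
\begin{align*}
{\mathbb P}(\bs)=\sum_{{\bf x}\in\pi^{-1}(\bs)}\ \prod_{a=1}^n\prod_{i\in\Z_L}
\Bigl(\frac{1}{u_i+y_{t^{(a)}_i}}\prod_{c\in\sigma^{(a)}_i}\frac{1}{u_i+y_c}\Bigr).
\end{align*}
\end{corollary}

\begin{proof}
Shifting the $u_i$ and the $y_a$ by opposite constants, we may assume $y_a>0$.
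Take $v_b=0$, $w_a=1/y_a$ and $\mu_i=-u_i$.
Then $I=(-\infty,\min_ay_a)$ and $p_{t,b}(\lambda,\mu_i)=(u_i+y_t)/(y_t-\lambda)$.
As $\lambda\to-\infty$ we have $T(\lambda|\bmu)=1-\lambda^{-1}H'+O(\lambda^{-2})$,
where $H'$ is the Markov matrix of the process in question.
So $H'|P(\bmu)\rangle=0$ by Theorem \ref{th:line}, and this steady state is unique
because all the particles can be gathered at one site.
Finally
$W(\sigma,t;-u)=(u+y_t)^{-1}\prod_{c\in\sigma}y_c/(u+y_c)$, and
the factors $y_c$ multiply to a constant independent of ${\bf x}$.
\end{proof}

When all the $y_a$ are equal, this is the case $q=0$ (denoted there by $t=0$)
of the process in \cite{AMM}, and the weight reduces to the monomial weight used in \cite{MS}.

We close by showing that the additive form (\ref{r}) cannot be relaxed.
Both the process (\ref{H}) and the weight
$\prod_{a,i}r(t^{(a)}_i,\min\sigma^{(a)}_i)$ make sense for arbitrary positive
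rates $r(t,b)$, and for any subset of the species.

\begin{proposition}\label{pr:nec}
Let $r(t,b)>0$ be arbitrary.
Suppose that for all $t<b\le n$ this weight projects to the steady state of
the system on $\Z_2$ with one particle $t$ and two particles $b$.
Then $r(t,b)=w_t+v_b$ for some $w_1,\ldots,w_n,v_1,\ldots,v_{n+1}$.
\end{proposition}

\begin{proof}
Rename $t,b,n+1$ as $1,2,3$.
The three states of the upper row have the weights
$r_{22}r_{23}$, $r_{22}^2$, $r_{22}r_{23}$.
Summing over them yields exactly the expressions in Example \ref{ex:small},
without any relation among the rates being used.
The balance equation at the configuration $(2,12)$ is
\begin{align*}
2r_{23}\,{\mathbb P}(2,12)=r_{22}\bigl({\mathbb P}(122,\emptyset)+{\mathbb P}(1,22)\bigr),
\end{align*}
and it reduces to $r_{12}+r_{23}=r_{13}+r_{22}$.
In the original labels this is $r(t,b)=r(t,n+1)+r(b,b)-r(b,n+1)$.
So we can take $w_t=r(t,n+1)$, $v_b=r(b,b)-r(b,n+1)$ for $b\le n$, and $v_{n+1}=0$.
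\end{proof}

\end{document}
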